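\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]

\begin{document}

\title{A short proof of the Hartke-Seacrest conjecture on bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract:}
Hartke and Seacrest conjectured, and Ji, Ma, Yan and Yu proved, that every graphic sequence has a realization $G$ with a balanced bipartite spanning subgraph $H$ satisfying $d_H(v)\ge (d_G(v)-1)/2$ for all vertices $v$. We give a short, self-contained proof of this theorem. The proof also gives the stronger bound $d_H(v)\ge d_G(v)/2$ on one of the two sides of $H$.

\begin{flushleft}
\textbf{Keywords:} bisection; degree sequence; realization; judicious partition
\end{flushleft}
\textbf{AMS classification}: 05C07, 05C70

\section{Introduction}

All graphs here are finite and simple. We write $[n]$ for $\{1,\dots,n\}$ and $d_G(v)$ for the degree of a vertex $v$ in a graph $G$. A {\it bisection} of $G$ is a spanning bipartite subgraph whose two sides have sizes differing by at most one. A sequence $\pi=(d_1,\dots,d_n)$ is {\it graphic} if some graph $G$ on vertices $v_1,\dots,v_n$ has $d_G(v_i)=d_i$ for all $i\in[n]$, and we then call $G$ a {\it realization} of $\pi$. The {\it parity bisection} of such a graph is the spanning subgraph formed by the edges $v_iv_j$ with $i+j$ odd.

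A maximum cut contains at least half of the edges at every vertex. Bollob\'as and Scott \cite{BS} conjectured that little is lost when the cut has to be balanced, namely that each graph $G$ has a bisection $H$ with
\begin{equation}\label{eq:BS}
d_H(v)\ge (d_G(v)-1)/2 \quad\text{for every } v\in V(G).
\end{equation}
Ji, Ma, Yan and Yu \cite{JMYY} found complete 3-partite graphs for which this fails. For arbitrary graphs, Ma and Wu \cite{MW} obtained the lower bound $d_G(v)/4-o(d_G(v))$.

More can be said if only the degrees of $G$ are prescribed. Hartke and Seacrest \cite{HS} showed that a graphic sequence of even length always has a realization with a bisection satisfying $d_H(v)\ge\lfloor (d_G(v)-1)/2\rfloor$ for all $v$, and they conjectured that \eqref{eq:BS} can be achieved. The main theorem of \cite{JMYY} establishes this for sequences of any length.

\begin{theo}[Ji, Ma, Yan and Yu \cite{JMYY}]\label{thm:JMYY}
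Every graphic sequence $d_1\ge\dots\ge d_n$ has a realization whose parity bisection $H$ satisfies $d_H(v_i)\ge (d_i-1)/2$ for all $i\in[n]$.
\end{theo}

Our purpose is to give a simpler proof. We prove the following slightly stronger statement, which contains Theorem~\ref{thm:JMYY}.

\begin{theo}\label{thm:main}
Every graphic sequence $d_1\ge\dots\ge d_n$ has a realization whose parity bisection $H$ satisfies
$$d_H(v_i)\ge (d_i-1)/2 \ \text{ for odd } i,\qquad d_H(v_i)\ge d_i/2 \ \text{ for even } i.$$
\end{theo}

\noindent Neither bound can be improved, as the example of Hartke and Seacrest \cite{HS} shows. Take $n\ge k+2$, $d_1=\dots=d_k=n-1$ and $d_{k+1}=\dots=d_n=k$. For $i>k$, the neighbors of $v_i$ have to be $v_1,\dots,v_k$. Thus $d_H(v_i)$ equals $\lfloor k/2\rfloor$ for odd $i>k$ and $\lceil k/2\rceil$ for even $i>k$.

\medskip

We take the frame of the induction from \cite{JMYY}: two consecutive vertices of equal degree are removed and later put back, and a vertex that lacks just one edge should receive it from the opposite side. In \cite{JMYY}, the shorter sequence is computed by two applications of the laying-off operation of Kleitman and Wang \cite{KW}, in the ordered form introduced in \cite{HS}. Describing the outcome takes four cases. Putting the two vertices back takes three more, two of which need an exceptional edge and a parity argument.

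Two changes remove these cases. First, we do not compute the shorter sequence, but choose it to minimize the sum of squares. A single inequality then tells us all we need. It comes from moving an edge to a vertex of smaller degree, the classical operation that relates graphic sequences to the dominance order (see \cite{RG}). Second, where \cite{JMYY} selects one of two vertices on the same side to receive an exceptional edge, we exchange the labels of the two vertices. After this, one rule restores the removed vertices in every situation.

Section 2 contains the proof, which relies on no earlier result.

\section{Hartke-Seacrest conjecture}

In a graph with indexed vertices, call a vertex {\it odd} or {\it even} according to its index. The {\it excess} of a vertex is the number of its neighbors of the same parity minus the number of its neighbors of the opposite parity. We call the graph {\it good} if every odd vertex has excess at most $1$ and every even vertex has excess at most $0$. If $H$ is the parity bisection of $G$, then the excess of $v$ is $d_G(v)-2d_H(v)$. So Theorem~\ref{thm:main} says that every nonincreasing graphic sequence has a good realization. Observe that a good graph stays good when two vertices of the same parity exchange their labels.

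\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $n$. For $n\le 2$ every realization is good, so let $n\ge3$ and fix a realization $G_0$. Since $0$ and $n-1$ cannot both be degrees, $d_\ell=d_{\ell+1}$ for some $\ell$. Let $a$ be the odd vertex and $b$ the even vertex of $\{v_\ell,v_{\ell+1}\}$. List the other vertices in their original order as $w_1,\dots,w_{n-2}$; this reindexing changes no parities. Put $f_i=d_{G_0}(w_i)$, so that $f_1\ge\dots\ge f_{n-2}$. In $G_0$, the vertices $a$ and $b$ have the same number of neighbors among the $w_i$, say $K$.

For a graph $F$ on $w_1,\dots,w_{n-2}$, define the {\it deficit} of $w_i$ to be $f_i-d_F(w_i)$. Call $F$ {\it admissible} if all deficits lie in $\{0,1,2\}$ and their sum is $2K$. For instance, $G_0-a-b$ is admissible. Call $F$ {\it optimal} if it is admissible and minimizes $\sum_i d_F(w_i)^2$ among admissible graphs.

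\bigskip

{\noindent\bf Claim 1.} If $F$ is optimal, $w_i$ has deficit less than $2$, and $w_j$ has positive deficit, then $d_F(w_i)\le d_F(w_j)+1$.

\begin{proof}[Proof of Claim 1]
Otherwise $w_i$ has a neighbor $u\ne w_j$ that is not adjacent to $w_j$. Replace the edge $uw_i$ by $uw_j$. The deficit of $w_i$ rises by one and that of $w_j$ falls by one, so the graph remains admissible. But the sum of squares drops by $2(d_F(w_i)-d_F(w_j)-1)>0$, a contradiction.
\end{proof}

{\noindent\bf Claim 2.} There is a good optimal graph in which exactly half of the vertices of deficit $1$ are odd.

\begin{proof}[Proof of Claim 2]
Let $F$ be optimal. If $d_F(w_i)<d_F(w_{i+1})$, then
$$f_{i+1}-2\le f_i-2\le d_F(w_i)<d_F(w_{i+1})\le f_{i+1}\le f_i,$$
so $F$ stays optimal when $w_i$ and $w_{i+1}$ exchange labels. Hence we may assume that $d_F(w_1)\ge\dots\ge d_F(w_{n-2})$. Optimality depends only on the degrees, so by induction we may also assume that $F$ is good.

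As the deficits sum to $2K$, an even number of them equal $1$. List the corresponding indices in increasing order, and pair the first with the second, the third with the fourth, and so on. Consider a pair $x<y$ of the same parity. Then $x<x+1<y$, so $w_{x+1}$ does not have deficit $1$. It follows that $d_F(w_x)>d_F(w_y)$: otherwise both nonincreasing sequences $d_F(w_i)$ and $f_i$ would be constant for $x\le i\le y$, and so would the deficits. By Claim 1, $d_F(w_x)=d_F(w_y)+1$. Exchanging the labels of $w_x$ and $w_y$ therefore turns their deficits into $2$ and $0$, respectively.

Make this exchange in all pairs of the same parity at once. The resulting graph is still good and optimal, and its vertices of deficit $1$ come in pairs of opposite parity.
\end{proof}

Take $F$ as in Claim 2. Form $G$ by adding $a$ and $b$ to $F$, together with the edge $ab$ if $ab\in E(G_0)$, and the following edges:
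\begin{itemize}
\item each vertex of deficit $2$ is joined to both $a$ and $b$;
\item each vertex of deficit $1$ is joined to whichever of $a,b$ has the opposite parity.
\end{itemize}
Each $w_i$ now has degree $f_i$. By Claim 2, the $2K$ new edges at the $w_i$ are shared equally by $a$ and $b$. So $G$ is a realization of $(d_1,\dots,d_n)$.

The new edges do not increase the excess of any $w_i$, so only $a$ and $b$ remain to be checked. Let $u\in\{a,b\}$, and let $w_j$, with $j>1$, be a neighbor of $u$ of the same parity as $u$. Then $w_j$ has deficit $2$ in $F$. If $w_{j-1}$ had deficit $0$, we would have
$$d_F(w_{j-1})=f_{j-1}\ge f_j=d_F(w_j)+2,$$
contrary to Claim 1. So $w_{j-1}$ has positive deficit. Its parity is opposite to that of $u$, and hence it is adjacent to $u$.

Thus $w_j\mapsto w_{j-1}$ maps the neighbors of $u$ of the same parity, other than $w_1$, injectively to neighbors of $u$ of the opposite parity. Since $w_1$ is odd, the excess of $a$ is at most $1$ and the excess of $b$ is at most $0$. Therefore $G$ is good.
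\end{proof}

\begin{thebibliography}{9}

\bibitem{BS} B. Bollob\'as and A. D. Scott, Problems and results on judicious partitions, {\it Random Structures Algorithms} {\bf 21} (2002), 414--430.

\bibitem{HS} S. G. Hartke and T. Seacrest, Graphic sequences have realizations containing bisections of large degree, {\it J. Graph Theory} {\bf 71} (2012), 386--401.

\bibitem{JMYY} Y. Ji, J. Ma, J. Yan and X. Yu, On problems about judicious bipartitions of graphs, {\it J. Combin. Theory Ser. B} {\bf 139} (2019), 230--250; arXiv:1701.07162.

\bibitem{KW} D. J. Kleitman and D. L. Wang, Algorithms for constructing graphs and digraphs with given valences and factors, {\it Discrete Math.} {\bf 6} (1973), 79--88.

\bibitem{MW} J. Ma and H. Wu, Bisections of graphs under degree constraints, {\it Advances in Combinatorics} 2026:5; arXiv:2504.15096.

\bibitem{RG} E. Ruch and I. Gutman, The branching extent of graphs, {\it J. Combin. Inform. System Sci.} {\bf 4} (1979), 285--295.

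\end{thebibliography}

\end{document}
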